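\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Scheduling Coflows with Release Dates\\ within a Factor of 2.85}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coflow is a group of data transfers that completes when its last transfer does. We study how to schedule coflows on a non-blocking switch so as to minimize their total weighted completion time. Shafiee and Ghaderi gave a $5$-approximation with release dates and a $4$-approximation without them. When every time slot must carry a matching of packets, the best ratios known today are $1821/575\approx 3.167$ and $58/21\approx 2.762$, respectively. We give a deterministic polynomial-time algorithm with ratio $2.85$ for arbitrary release dates and $2.75$ for zero release dates. It has two main ingredients. The first is a deterministic way of slowing down a fractional schedule that seldom asks for a packet before its release. The second is a rounding lemma in which every port has one unit of allowance, which it may divide over time independently of the other ports. When rates may vary continuously, we obtain ratio $2$ in place of the known $2+\eps$. No smaller constant is possible unless $\mathrm{P}=\mathrm{NP}$.
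\end{abstract}

\section{Introduction}
A data-parallel job alternates between computing on many servers and exchanging data among them. The next round of computation usually has to wait for the whole exchange, so the finishing time of a single transfer says little about the progress of the job. Chowdhury and Stoica~\cite{CS12} proposed to treat such an exchange as one object, called a \emph{coflow}. When coflows compete for the links of a datacenter, a natural objective is the weighted sum of their completion times. This paper is about how well that objective can be approximated in polynomial time.

\subsection{Related Work}
The problem has been studied in a \emph{slotted model}, where each time slot carries a matching of unit packets, and in a \emph{rate model}, where links can be shared arbitrarily. Both contain concurrent open shop, so it is NP-hard to achieve a constant ratio below $2$ in either~\cite{SS13,SG18}.

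Constant ratios for the slotted model were first obtained by Qiu, Stein, and Zhong~\cite{QSZ15} and then lowered by Khuller and Purohit~\cite{KP16}. Shafiee and Ghaderi~\cite{SG18} ordered the coflows by a linear program (LP) and applied list scheduling. This gives ratio $5$ with release dates and $4$ without them, in both models. Ahmadi et al.~\cite{AKPY17} reached the same ratios by a primal--dual method.

For the rate model, ratio $2+\eps$ follows by stretching an LP solution by a random factor~\cite{QS02,IMPP19,CKPYY19}, a technique that goes back to~\cite{SS97}. The $\eps$ comes from discretizing time, and~\cite{CKPYY19} avoids it when the time horizon is polynomially bounded.

Two papers on the slotted model are closest to ours. Rohwedder and Schnaars~\cite{RS25} take fractionally feasible deadlines from~\cite{IMPP19}, cut time into blocks, and assign packets to blocks by iterated rounding, at the price of two extra slots per block. Returning the best of several schedules, they obtain $4.36$ with release dates and $140/41$ without. Cherniavskii et al.~\cite{CFK26} reduce the price to one extra slot per block, and to none in one \emph{protected} block, which is common to all ports. This yields $58/21$ without release dates. With list edge coloring to handle release dates, they obtain $1821/575$. To our knowledge these are the best earlier bounds.

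\subsection{Contribution}
Table~\ref{tab:results} compares our results with earlier ones.

\noindent$\bullet$ \textbf{Slotted model.} Our main result is a deterministic $2.85$-approximation with release dates (Theorem~\ref{thm:main}). For zero release dates the same method gives a smaller improvement, to $2.75$ (Theorem~\ref{thm:zero}). The running time is polynomial even when flow sizes and release dates are written in binary.

\noindent$\bullet$ \textbf{Rounding.} Lemma~\ref{lem:round} extends the rounding theorem of~\cite{CFK26} in two ways. Each port may split its protection fractionally among blocks of its own choice. In addition, one more block is rounded without error, provided that the packets using it have a single common alternative.

\noindent$\bullet$ \textbf{Rate model.} We remove the $\eps$ and obtain the optimal ratio $2$ for arbitrary rational data (Theorem~\ref{thm:rate}).

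We take from~\cite{RS25,CFK26} the overall scheme of rounding into blocks and averaging over a few block patterns. The port-by-port count in the proof of Lemma~\ref{lem:round} is adapted from~\cite{CFK26}. Our slowdown is a discrete form of the \emph{average} of the randomly stretched schedules in~\cite{QS02,IMPP19}.

\begin{table}[t]
\caption{Approximation ratios}
\label{tab:results}
\centering
\begin{tabular}{lccc}
\hline
Case & \cite{SG18} & Best known & This paper\\
\hline
Slotted, release dates & $5$ & $3.167$ \cite{CFK26} & $2.85$\\
Slotted, zero release dates & $4$ & $2.762$ \cite{CFK26} & $2.75$\\
Rates, release dates & $5$ & $2+\eps$ \cite{QS02,CKPYY19} & $2$\\
\hline
\end{tabular}
\end{table}

\section{System Model and Problem Formulation}
\subsection*{Network and Coflows}
The switch has $N$ input ports and $N$ output ports, each of capacity one. Coflow $k\in\{1,\dots,K\}$ has a weight $w_k>0$, a release date $r_k\ge0$, and a nonempty set of flows. A flow $a$ joins an input port to an output port and has size $d_a>0$. We write $a\ni v$ if $v$ is one of its two ports.

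\subsection*{Scheduling Constraints}
Until Section~\ref{sec:rate} we work in the slotted model. Sizes and release dates are integers, and flow $a$ consists of $d_a$ \emph{packets}. The packets are the edges of a bipartite multigraph on the ports. A packet $e$ inherits the release date $r_e$ of its coflow. Slot $s\ge1$ is the interval $(s-1,s]$. A schedule gives each packet $e$ a slot $s>r_e$ so that the packets in every slot form a matching.

We use K\H{o}nig's theorem~\cite{K16}: a bipartite multigraph of maximum degree at most $c$ is a union of $c$ matchings. Such a decomposition, with polynomially many distinct matchings, can be found in polynomial time even when edge multiplicities are given in binary~\cite{GS76}.

\subsection*{Total Weighted Completion Time}
The completion time $f_k$ is the last slot used by coflow $k$, and $\OPT$ is the least possible value of $\sum_k w_kf_k$. Idling after the last release date is never useful, so we may restrict attention to schedules that end by $H=\max_k r_k+\sum_a d_a$. Throughout, $t^+=\max\{t,0\}$ and $t^-=\max\{-t,0\}$.

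\section{Motivations and Challenges}
Suppose that time is cut into blocks and every packet is assigned to a block that starts no earlier than its release date. By K\H{o}nig's theorem, it then suffices that the load of each port in each block is at most the length of the block. Rounding a fractional assignment costs one slot per block, except in the protected block~\cite{CFK26}. The early blocks matter most, since their extra slots delay all coflows.

Release dates interfere with these early blocks. A packet released just after a block starts must wait for the next one. The resulting shift of load differs from port to port.

\begin{example}\label{ex:shift}
Take two consecutive blocks of three slots each. Suppose every port has fractional loads $3$ and $2$ in them. This can be rounded by protecting the first block. Now let an amount $\mu_v\in[0,1]$ of the first load at port $v$ be released too late, so that the loads become $3-\mu_v$ and $2+\mu_v$. Ports with $\mu_v=0$ need protection in the first block, and ports with $\mu_v=1$ need it in the second. No common choice works. However, port $v$ falls short of one spare slot by $1-\mu_v$ in the first block and by $\mu_v$ in the second. These shortfalls add up to one.
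\end{example}

We will show that a total shortfall of at most one at each port is enough for rounding. To apply this, we need a fractional assignment in which little load is late. We construct one directly from the LP solution.

\section{Linear Programming (LP) Relaxation}\label{sec:lp}
Fix $\eps=10^{-4}$. Choose integers $0=t_0<\dots<t_L=H$ that include all release dates and satisfy $t_l\le(1+\eps)(t_{l-1}+1)$. A greedy choice has $L=O(K+\log H)$. The variable $y_{al}\ge0$ is the fraction of flow $a$ sent in $(t_{l-1},t_l]$. Below, $k$ denotes the coflow of $a$.
\begin{subequations}\label{eq:lp}
\begin{align}
\min\quad&\textstyle\sum_k w_k\tilde f_k\\
&\textstyle\sum_l y_{al}=1&&\text{for all }a,\\
&\textstyle\sum_{a\ni v}d_ay_{al}\le t_l-t_{l-1}&&\text{for all }v,l,\\
&y_{al}=0&&\text{if }t_{l-1}<r_k,\\
&\textstyle\sum_l t_ly_{al}\le\tilde f_k&&\text{for all }a.\label{eq:mean}
\end{align}
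\end{subequations}

\begin{lemma}\label{lem:lp}
The optimal value of~\eqref{eq:lp} is at most $(1+\eps)\OPT$.
\end{lemma}
\begin{proof}
Read $y$ off an optimal schedule. A slot $s$ in the $l$-th interval has $t_l\le(1+\eps)s$, so $\tilde f_k=(1+\eps)f_k$ is feasible.
\end{proof}

Fix an optimal solution. For a packet $e$ of flow $a$ and a slot $s$ in the $l$-th interval, let $x_{es}=y_{al}/(t_l-t_{l-1})$, and let $x_{es}=0$ for $s>H$. The \emph{level} of coflow $k$ is $u_k=2\tilde f_k-1$, and $u_e$ is the level of the coflow of $e$. Then $x_{es}=0$ for $s\le r_e$, and
\begin{equation}\label{eq:x}
\sum_s x_{es}=1,\quad \sum_{e\ni v}x_{es}\le1,\quad \sum_s(s-1)x_{es}\le\frac{u_e-1}2 .
\end{equation}
In particular,
\begin{equation}\label{eq:rel}
u_e\ge 2r_e+1 .
\end{equation}

For a finitely supported nonnegative vector $g=(g_1,g_2,\dots)$, put $|g|=\sum_sg_s$ and $g(e)=\sum_sg_sx_{es}$. Thus $g(e)$ is the service that $e$ receives if LP slot $s$ is replayed for $g_s$ time units. By~\eqref{eq:x},
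\begin{equation}\label{eq:load}
\textstyle\sum_{e\ni v}g(e)\le|g|\quad\text{for every port }v .
\end{equation}
Also, if $q\ge0$ and $g_s\ge p-q(s-1)$ for all $s\ge1$, then
\begin{equation}\label{eq:line}
g(e)\ge p-q(u_e-1)/2 .
\end{equation}
For real $\xi>1$, define the vector $\kappa^\xi$ by
\[
\kappa^\xi_s=\Bigl(2-\frac{2(s-1)}{\xi-1}\Bigr)^+ .
\]
For instance, $\kappa^3=(2,1)$, $\kappa^4=(2,\frac43,\frac23)$, and $\kappa^5=(2,\frac32,1,\frac12)$.

\begin{lemma}\label{lem:kappa}
The entries of $\kappa^\xi$ are nondecreasing in $\xi$ and vanish for $s\ge\xi$. If $\theta$ is the fractional part of $\xi$, then
\[
|\kappa^\xi|=\xi+\frac{\theta(1-\theta)}{\xi-1},\qquad \kappa^\xi(e)\ge2-\frac{u_e-1}{\xi-1}.
\]
In particular, $\kappa^\xi(e)\ge1$ whenever $u_e\le\xi$.
\end{lemma}
\begin{proof}
The first sentence is immediate. With $n=\lfloor\xi\rfloor$,
\[
(\xi-1)|\kappa^\xi|=n(2\xi-n-1)=\xi(\xi-1)+\theta(1-\theta).
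\]
The bound on $\kappa^\xi(e)$ is~\eqref{eq:line}.
\end{proof}

\section{Approximation Algorithm}\label{sec:alg}
The algorithm tries a fixed list of \emph{plans}. A plan consists of times $T_0<T_1<\cdots$, thresholds $\xi_0<\xi_1<\cdots$, a bit $h$, and vectors $0=g^0\le g^1\le g^2\le\cdots$, where $g^b=\kappa^{\xi_b}$ for $b\ge2$. Block $0$ is $(0,T_0]$, which is empty or a single slot. Block $b\ge1$ is $(T_{b-1},T_b]$. The plan is meant to finish all coflows of level below $\xi_b$ by time $T_b$.

The plans are listed in Table~\ref{tab:plans}. Each starts with an \emph{opening} from Table~\ref{tab:open}, which specifies blocks $0$ and $1$. One or two explicit pairs $(\xi_b,T_b)$ follow. After them the plan continues with its period $\tau$:
\begin{equation}\label{eq:tail}
\xi_{b+1}=\xi_b+j\tau,\quad T_{b+1}=T_b+j(\tau+1),\quad j=\lceil\eps\xi_b\rceil .
\end{equation}
The factor $j$ only serves to keep the number of blocks polynomial. The vectors are indeed nondecreasing. By Lemma~\ref{lem:kappa} it is enough to compare $g^1$ with $g^2$, and in openings $O_1,O_6,O_7,O_8$ the vector $g^1$ is at most $\kappa^3,\kappa^4,\kappa^5,\kappa^7$, respectively.

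\begin{table}[t]
\caption{Openings}
\label{tab:open}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccccl}
\hline
 & $(\xi_0,T_0)$ & $(\xi_1,T_1)$ & $h$ & $g^1$\\
\hline
$O_1$ & $(1,0)$ & $(17/7,3)$ & $0$ & $(2,3/5)$\\
$O_2$ & $(1,0)$ & $(3,3)$ & $0$ & $\kappa^3$\\
$O_3$ & $(1,0)$ & $(4,4)$ & $0$ & $\kappa^4$\\
$O_4$ & $(2,1)$ & $(4,5)$ & $0$ & $\kappa^4$\\
$O_5$ & $(2,1)$ & $(5,6)$ & $0$ & $\kappa^5$\\
$O_6$ & $(4/3,1)$ & $(7/2,4)$ & $1$ & $(1,4/3,2/3)$\\
$O_7$ & $(4/3,1)$ & $(13/3,5)$ & $1$ & $(1,3/2,1,1/2)$\\
$O_8$ & $(1,1)$ & $(23/5,5)$ & $1$ & $(3/2,5/3,5/6)$\\
\hline
\end{tabular}
\end{table}

\begin{table}[t]
\caption{Plans for general release dates ($P_i$) and zero release dates ($Q_i$). The probabilities are used only in the analysis.}
\label{tab:plans}
\centering
\begin{tabular}{cclcc}
\hline
Plan & Opening & Next pairs $(\xi_b,T_b)$ & $\tau$ & Probability\\
\hline
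$P_1$ & $O_1$ & $(6,7)$ & 3 & 0.20\\
$P_2$ & $O_2$ & $(6,7),\ (15/2,10)$ & 3 & 0.14\\
$P_3$ & $O_2$ & $(5,6)$ & 3 & 0.15\\
$P_4$ & $O_4$ & $(7,9),\ (9,12)$ & 3 & 0.16\\
$P_5$ & $O_6$ & $(7,9),\ (19/2,13)$ & 3 & 0.14\\
$P_6$ & $O_8$ & $(7,9)$ & 3 & 0.14\\
$P_7$ & $O_8$ & $(8,10),\ (21/2,14)$ & 3 & 0.07\\
\hline
$Q_1$ & $O_2$ & $(5,6)$ & 3 & 0.069\\
$Q_2$ & $O_5$ & $(8,10)$ & 3 & 0.183\\
$Q_3$ & $O_2$ & $(6,7)$ & 3 & 0.252\\
$Q_4$ & $O_2$ & $(6,7)$ & 2 & 0.040\\
$Q_5$ & $O_3$ & $(6,7)$ & 2 & 0.082\\
$Q_6$ & $O_3$ & $(7,8)$ & 3 & 0.252\\
$Q_7$ & $O_3$ & $(7,8)$ & 2 & 0.008\\
$Q_8$ & $O_7$ & $(7,9)$ & 2 & 0.114\\
\hline
\end{tabular}
\end{table}

Given a plan, let $B\ge1$ be the least index with $\xi_B>\max_ku_k$. Put $\sigma_{e0}=0$ and, for $b\ge1$,
\[
\sigma_{eb}=\begin{cases}g^b(e)&\text{if }r_e\le T_{b-1},\\0&\text{otherwise.}\end{cases}
\]
This quantity is nondecreasing in $b$. The fraction $z_{eb}$ of packet $e$ given to block $b\in\{0,\dots,B\}$ is defined as follows, with unspecified entries equal to zero.
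\begin{itemize}
\item If $u_e<\xi_0$, then $e$ is \emph{urgent}, and $z_{e0}=1$.
\item If $\xi_0\le u_e<\xi_1$, then $e$ is \emph{near}. We set $z_{e0}=0$ if $e$ shares a port with an urgent packet, and $z_{e0}=hx_{e1}$ otherwise. In both cases $z_{e1}=1-z_{e0}$.
\item If $u_e\ge\xi_1$, then $e$ is \emph{far}, and for $b\ge1$ we set $z_{eb}=\min\{1,\sigma_{eb}\}-\min\{1,\sigma_{e,b-1}\}$.
\end{itemize}

\begin{algorithm}[t]
\caption{Coflow scheduling by plans}
\label{alg}
\begin{algorithmic}[1]
\State Solve~\eqref{eq:lp} and compute the levels $u_k$.
\State Take the plans $Q_1,\dots,Q_8$ if all release dates are zero, and $P_1,\dots,P_7$ otherwise.
\For{each of these plans}
\State Compute the fractional assignment $z$.
\State Round $z$ by Lemma~\ref{lem:round}, with the block lengths as capacities.
\State Split each block into matchings by K\H{o}nig's theorem.
\EndFor
\State Return the cheapest schedule found.
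\end{algorithmic}
\end{algorithm}

The whole procedure is Algorithm~\ref{alg}.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg} runs in deterministic polynomial time. For arbitrary release dates, it returns a slotted schedule with $\sum_kw_kf_k\le2.85\,\OPT$.
\end{theorem}

\begin{theorem}\label{thm:zero}
When all release dates are zero, the schedule returned by Algorithm~\ref{alg} has $\sum_kw_kf_k\le2.75\,\OPT$.
\end{theorem}

\section{Proofs of Main Results}
We first prove the rounding lemma, then show that it applies to every plan, and finally average over the plans.

\subsection{Rounding with one unit of allowance per port}
\begin{lemma}\label{lem:round}
Let $(V,E)$ be a bipartite multigraph. Let $z_{eb}\ge0$ be rationals with $\sum_{b=0}^Bz_{eb}=1$ for all $e\in E$, and write $\ell_{vb}=\sum_{e\ni v}z_{eb}$. Let $c_{vb}$ be integers. Assume that
\begin{enumerate}
\item[(a)] $\ell_{v0}\le c_{v0}$ for all $v$, and $z_{e0}+z_{e1}=1$ whenever $z_{e0}>0$;
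\item[(b)] $\sum_{b=1}^B(\ell_{vb}-c_{vb}+1)^+\le1$ for all $v$.
\end{enumerate}
Then in polynomial time one can assign every edge $e$ to a block $b$ with $z_{eb}>0$ so that, for all $v$ and $b$, at most $c_{vb}$ edges at $v$ are assigned to $b$.
\end{lemma}

The rounding theorem of~\cite{CFK26} corresponds to the case in which block $0$ is unused and the terms in (b) vanish outside one block, the same for all $v$.

\begin{proof}
For $b\ge1$, let $\delta_{vb}$ be the initial value of $(\ell_{vb}-c_{vb}+1)^+$. Call an edge \emph{early} if initially $z_{e0}>0$. We change $z$ in steps, and $\ell$ always refers to the current $z$. A variable is \emph{fractional} if it lies in $(0,1)$, and an edge is fractional if it has such a variable. Only fractional variables will change, and each sum $\sum_bz_{eb}$ will remain one.

\emph{Invariants.} A vertex $v$ is \emph{locked} if $\ell_{v0}=c_{v0}$. The first invariant is:
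\begin{enumerate}
\item[(I1)] $\ell_{v0}\le c_{v0}$ for all $v$, and locked vertices stay locked.
\end{enumerate}
By (a), the early edges at a locked vertex put a constant integer load on block $1$ and no load on later blocks.

Let $U_v$ be the set of fractional variables of the edges at $v$, omitting the early edges if $v$ is locked. For $b\ge1$, let $U_{vb}$ consist of the variables of $U_v$ that belong to block $b$, and put
\[
\gamma_{vb}=\sum_{z_{eb}\in U_{vb}}(1-z_{eb}).
\]
The part of $\ell_{vb}$ that comes from outside $U_{vb}$ is an integer, so $\ell_{vb}+\gamma_{vb}$ is an integer. This integer stays constant while $U_{vb}$ is unchanged, and it cannot increase when variables leave $U_{vb}$. No variable ever enters $U_{vb}$.

Call the pair $(v,b)$, $b\ge1$, \emph{critical} if $\ell_{vb}+\gamma_{vb}\ge c_{vb}+1$. A pair that is not critical never becomes critical, and it satisfies $\ell_{vb}\le c_{vb}$ from then on. The second invariant is:
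\begin{enumerate}
\item[(I2)] the load of a critical pair is at most its initial load.
\end{enumerate}
It implies that every critical pair has
\begin{equation}\label{eq:gamma}
\gamma_{vb}\ge c_{vb}+1-\ell_{vb}\ge2-\delta_{vb}\ge1 .
\end{equation}
Hence no pair is critical once $z$ is integral. It remains to reach an integral $z$ while keeping (I1) and (I2).

\emph{Counting.} Suppose $z$ is not integral. Let $D$ be the space of vectors $\eta$ that are supported on the fractional variables and satisfy $\sum_b\eta_{eb}=0$ for all $e$. Let $n_e$ be the sum of $1-z_{eb}$ over the fractional variables of $e$. For a fractional edge, $n_e$ is the number of these variables minus one, and for other edges it is zero. So, with $N_v=\sum_{e\ni v}n_e$,
\[
\dim D=\sum_en_e=\tfrac12\sum_vN_v>0 .
\]
At each vertex $v$ we select at most $N_v/2$ linear forms on $D$.

First, if $v$ is locked and has a fractional early edge, select the form $\sum_{e\ni v}\eta_{e0}$. Since $\ell_{v0}$ is an integer, $v$ has at least two such edges. They contribute at least $2$ to $N_v$, and their variables are not in $U_v$.

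Next, suppose $v$ has $m\ge1$ critical pairs. The form of a critical pair $(v,b)$ is the sum of $\eta$ over $U_{vb}$. The variables in $U_v$ contribute an integer $N'_v$ to $N_v$. By~\eqref{eq:gamma} and (b),
\begin{equation}\label{eq:count}
N'_v\ge\sum_{b:\,(v,b)\text{ critical}}\gamma_{vb}\ge2m-1 .
\end{equation}
If some variable of $U_v$ lies in no critical set $U_{vb}$, the first inequality is strict. Then $N'_v\ge2m$, and we select all $m$ forms. Otherwise call $v$ \emph{covered}. The $m$ forms of a covered vertex add up to zero on $D$, and we select any $m-1$ of them. By~\eqref{eq:count}, a covered vertex selects strictly fewer than $N_v/2$ forms in all.

\emph{Choice of a direction.} We have selected at most $\dim D$ forms. If they all vanish on some nonzero $\eta\in D$, take this $\eta$. It preserves the block-$0$ load of every locked vertex and the load of every critical pair.

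Otherwise the selected forms are a basis of the dual space of $D$, and every vertex selects exactly $N_v/2$ of them. So no vertex is covered, and the form of every critical pair is selected.

We claim that in this case a critical pair exists. If not, every vertex with $N_v>0$ has exactly two fractional edges, both early. These edges form disjoint cycles, which are even. Setting $\eta_{e0}=-\eta_{e1}=\pm1$ alternately around one cycle gives a nonzero vector on which all selected forms vanish, a contradiction.

Now take the $\eta\in D$ on which the form of one critical pair is $-1$ and all other selected forms are $0$. It preserves the block-$0$ load of every locked vertex and increases the load of no critical pair.

\emph{Progress.} In either case, move $z$ in direction $\eta$ until a fractional variable becomes integral or a new vertex becomes locked. Both invariants are kept, and there are at most $|E|(B+1)+|V|$ steps. Each $\eta$ solves a linear system with entries in $\{0,\pm1\}$. Hence a step multiplies the common denominator of $z$ by an integer whose length is polynomial in the number of variables, and the running time is polynomial.
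\end{proof}

\subsection{Completion times under a single plan}
In this subsection the plan is one of those that Algorithm~\ref{alg} uses for the given instance.

\begin{definition}[Shortfall and late weight]
For $b\ge1$, the shortfall of block $b$ is
\[
\Delta_b=|g^b|-|g^{b-1}|-(T_b-T_{b-1})+1 .
\]
Its late weight is $\lambda_b=\sum_{s\ge T_{b-1}+2}g^b_s$ for a plan $P_i$, and $\lambda_b=0$ for a plan $Q_i$.
\end{definition}

\begin{lemma}\label{lem:check}
For $b\ge1$, every packet with $u_e<\xi_b$ has $r_e\le T_{b-1}$. Moreover,
\begin{equation}\label{eq:budget}
\sum_{b\ge1}\max\{\Delta_b^+,\ \lambda_b-\Delta_{b+1}^-\}\le1 .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:kappa}, $|\kappa^{\xi+n}|-|\kappa^\xi|\le n$ for every positive integer $n$. So a block created by~\eqref{eq:tail} has $\Delta_b\le1-j\le0$. Every plan $Q_i$ has $\Delta_1=1$ and $\Delta_2=0$, and it is used only when all release dates are zero. This settles these plans.

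For the plans $P_i$ we claim that
\begin{equation}\label{eq:nolate}
\xi_{b+1}\le T_b+2\qquad(b\ge2).
\end{equation}
For explicit pairs this can be read from Table~\ref{tab:plans}. The last explicit pair of each plan satisfies $T_b\ge\xi_b+1$ and $T_b\ge\frac43\xi_b-1$, and~\eqref{eq:tail} with $\tau=3$ preserves both inequalities. If $j=1$, the first one gives~\eqref{eq:nolate}. If $j\ge2$, then $\xi_b>10^4$ and $\xi_{b+1}\le(1+3\eps)\xi_b+3\le\frac43\xi_b+1$, so the second one gives it.

We now have $\xi_b\le2T_{b-1}+3$ for all $b\ge1$: by~\eqref{eq:nolate} for $b\ge3$, and by inspection for $b=1,2$. With~\eqref{eq:rel}, $u_e<\xi_b$ implies $r_e<T_{b-1}+1$. This is the first assertion.

By~\eqref{eq:nolate}, $\lambda_b=0$ for $b\ge3$. The remaining values are:
\[
\begin{array}{c|ccccc}
 &\Delta_1&\lambda_1&\Delta_2&\lambda_2&\Delta_3\\ \hline
P_1&3/5&3/5&2/5&2/5&0\\
P_2&1&1&0&2/5&-6/13\\
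P_3&1&1&0&0&0\\
P_4&1&2/3&0&0&0\\
P_5&1&2/3&0&1/3&-8/17\\
P_6&1&5/6&0&0&0\\
P_7&1&5/6&0&2/7&-9/19
\end{array}
\]
All terms of~\eqref{eq:budget} with $b\ge3$ vanish. The first two terms are $3/5$ and $2/5$ for $P_1$, and $1$ and $0$ for the other plans.
\end{proof}

\begin{lemma}\label{lem:open}
The urgent packets form a matching and are released at time zero. Every near packet has $z_{e1}\le g^1(e)$.
\end{lemma}
\begin{proof}
Apply~\eqref{eq:line} to $g=(1)$ with $p=q=1$. An urgent packet has $x_{e1}\ge(3-u_e)/2>(3-\xi_0)/2\ge1/2$, which proves the first assertion.

For a near packet we need $z_{e0}+g^1(e)\ge1$. In $O_1$ this is~\eqref{eq:line} with $p=2$ and $q=7/5$. In $O_2,\dots,O_5$ it is Lemma~\ref{lem:kappa}.

In $O_6$ and $O_7$, urgent packets have $x_{e1}>5/6$. A packet that shares a port with one of them therefore has $x_{e1}<1/6$. So every near packet has $z_{e0}\ge x_{e1}-1/6$. Also, $x_{e1}+g^1(e)$ equals $\kappa^4(e)$ in $O_6$ and $\kappa^5(e)$ in $O_7$. By Lemma~\ref{lem:kappa} this is at least $7/6$, because $u_e<7/2$ and $u_e<13/3$, respectively.

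In $O_8$ there are no urgent packets. Hence $z_{e0}+g^1(e)=g(e)$ for $g=(\frac52,\frac53,\frac56)$. Since $u_e<23/5$, inequality~\eqref{eq:line} with $p=5/2$ and $q=5/6$ gives $g(e)\ge1$.
\end{proof}

\begin{lemma}\label{lem:plan}
For each plan, Algorithm~\ref{alg} computes in polynomial time a feasible schedule in which $f_k\le T_b$ whenever $u_k<\xi_b$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:kappa} and~\ref{lem:check}, a far packet with $u_e<\xi_b$ has $\sigma_{eb}\ge1$. Thus the fractions of every packet add up to one, and they lie in blocks $0,\dots,b$ if $u_e<\xi_b$. Moreover,
\begin{equation}\label{eq:incr}
0\le z_{eb}\le\sigma_{eb}-\sigma_{e,b-1}\qquad(b\ge1).
\end{equation}
This is clear for urgent and far packets. For near packets it follows from Lemmas~\ref{lem:check} and~\ref{lem:open}. In particular, $z_{eb}>0$ with $b\ge1$ implies $r_e\le T_{b-1}$. Likewise, $z_{e0}>0$ implies $x_{e1}>0$ and hence $r_e=0$. So any rounding within the support of $z$ respects the release dates and the claimed deadlines.

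We verify the hypotheses of Lemma~\ref{lem:round} with $c_{v0}=T_0$ and $c_{vb}=T_b-T_{b-1}$. A port with an urgent packet has $\ell_{v0}=1=T_0$. Any other port has $\ell_{v0}\le h\le T_0$. Only urgent and near packets use block $0$, so (a) holds.

For (b), fix a port $v$. Let $\mu_0=0$ and
\[
\mu_b=\sum_{e\ni v:\ r_e>T_{b-1}}g^b(e)\qquad(b\ge1).
\]
The packets in this sum have $x_{es}=0$ for $s\le T_{b-1}+1$, so $0\le\mu_b\le\lambda_b$. Sum~\eqref{eq:incr} over $e\ni v$ and apply~\eqref{eq:load} to the nonnegative vector $g^b-g^{b-1}$. This gives
\[
\ell_{vb}-c_{vb}+1\le\Delta_b-\mu_b+\mu_{b-1},
\]
and therefore
\[
(\ell_{vb}-c_{vb}+1)^+\le(\Delta_b^+-\mu_b)^++(\mu_{b-1}-\Delta_b^-)^+ .
\]
Sum over $b$ and group the two terms that contain $\mu_b$. Whichever of them are positive,
\[
(\Delta_b^+-\mu_b)^++(\mu_b-\Delta_{b+1}^-)^+\le\max\{\Delta_b^+,\lambda_b-\Delta_{b+1}^-\}.
\]
Now~\eqref{eq:budget} gives (b). After rounding, the maximum degree in each block is at most its length, and K\H{o}nig's theorem yields the schedule.

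For the running time, note that $u_k\le2H$, so $B=O(1+\log H)$ by~\eqref{eq:tail}. For $b\ge2$, the value $g^b(e)$ is a sum of at most $L$ arithmetic progressions. All packets $e$ of a flow $a$ have the same fractions. Before rounding, assign $\lfloor d_az_{eb}\rfloor$ of them to block $b$, for each $b$, and lower the capacities accordingly. Divide the leftover amounts equally among the at most $B$ remaining packets of the flow. This preserves (a) and (b) and does not enlarge the support. Lemma~\ref{lem:round} is then applied to polynomially many packets.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:zero}}
Consider the periodic version of a plan, obtained by always taking $j=1$ in~\eqref{eq:tail}. For $u\ge1$, let $A(u)$ be the time paired with its first threshold that exceeds $u$. Every pair $(\xi_b,T_b)$ of the actual plan also occurs in the periodic version. If $\xi_b\le u<\xi_{b+1}$ and block $b+1$ comes from~\eqref{eq:tail}, then $A(u)\ge T_b+\tau+1$, and so
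\[
T_{b+1}\le A(u)+(j-1)(\tau+1)\le A(u)+4\eps u .
\]
Hence Lemma~\ref{lem:plan} gives $f_k\le A(u_k)+4\eps u_k$ for every coflow.

Let $F(u)$ be the average of $A(u)$ over the plans, with the probabilities of Table~\ref{tab:plans}. Suppose that
\begin{equation}\label{eq:F}
F(u)\le\alpha(u+1)\qquad\text{for all }u\ge1 .
\end{equation}
The cheapest schedule costs no more than the average. Since $u_k+1=2\tilde f_k$, Lemma~\ref{lem:lp} bounds its cost by
\begin{equation}\label{eq:final}
2(\alpha+4\eps)\sum_kw_k\tilde f_k\le2(\alpha+4\eps)(1+\eps)\OPT .
\end{equation}
The function $F$ is a right-continuous step function. So it suffices to check~\eqref{eq:F} at $u=1$ and at the thresholds.

\begin{table}[t]
\caption{Values of $A(u)$ for the plans $P_i$. The last column is rounded down.}
\label{tab:P}
\centering
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|ccccccc|cc}
\hline
$u$&$P_1$&$P_2$&$P_3$&$P_4$&$P_5$&$P_6$&$P_7$&$F(u)$&$1.424(u+1)$\\
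\hline
1&3&3&3&1&1&5&5&2.82&2.848\\
4/3&3&3&3&1&4&5&5&3.24&3.322\\
2&3&3&3&5&4&5&5&3.88&4.272\\
17/7&7&3&3&5&4&5&5&4.68&4.882\\
3&7&7&6&5&4&5&5&5.69&5.696\\
7/2&7&7&6&5&9&5&5&6.39&6.408\\
4&7&7&6&9&9&5&5&7.03&7.120\\
23/5&7&7&6&9&9&9&10&7.94&7.974\\
5&7&7&10&9&9&9&10&8.54&8.544\\
6&11&10&10&9&9&9&10&9.76&9.968\\
7&11&10&10&12&13&13&10&11.36&11.392\\
15/2&11&14&10&12&13&13&10&11.92&12.104\\
8&11&14&14&12&13&13&14&12.80&12.816\\
9&15&14&14&16&13&13&14&14.24&14.240\\
19/2&15&14&14&16&17&13&14&14.80&14.952\\
10&15&14&14&16&17&17&14&15.36&15.664\\
21/2&15&18&14&16&17&17&18&16.20&16.376\\
\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Feasibility and the running time follow from Lemma~\ref{lem:plan}. Instances with zero release dates are covered by Theorem~\ref{thm:zero}, so consider the plans $P_i$. Table~\ref{tab:P} lists all their thresholds below $11$. It verifies~\eqref{eq:F} on $[1,11)$ with $\alpha=1.424$. For $u\ge8$, each of the seven plans has $A(u+3)=A(u)+4$. Since $4<3\alpha$, inequality~\eqref{eq:F} extends to all $u$. The factor in~\eqref{eq:final} is $2\cdot1.4244\cdot1.0001<2.85$.
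\end{proof}

\begin{table}[t]
\caption{Values of $A(u)$ for the plans $Q_i$}
\label{tab:Q}
\centering
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|cccccc|cc}
\hline
$u$&$Q_1$&$Q_2$&$Q_3,Q_4$&$Q_5$&$Q_6,Q_7$&$Q_8$&$F(u)$&$1.374(u+1)$\\
\hline
1&3&1&3&4&4&1&2.748&2.748\\
4/3&3&1&3&4&4&5&3.204&3.206\\
2&3&6&3&4&4&5&4.119&4.122\\
3&6&6&7&4&4&5&5.494&5.496\\
4&6&6&7&7&8&5&6.780&6.870\\
13/3&6&6&7&7&8&9&7.236&7.328\\
5&10&10&7&7&8&9&8.244&8.244\\
\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Table~\ref{tab:Q} verifies~\eqref{eq:F} on $[1,6)$ with $\alpha=1.374$. All further thresholds are integers. Each integer $u\ge6$ is a threshold of exactly one of the groups $\{Q_3\}$, $\{Q_6\}$, $\{Q_1,Q_2\}$. Each of these groups has probability $0.252$ and jumps by $4$. The same integer is a threshold of exactly one of $\{Q_4,Q_5\}$ and $\{Q_7,Q_8\}$. Each of these has probability $0.122$ and jumps by $3$. So $F$ jumps by $4\cdot0.252+3\cdot0.122=\alpha$ at every integer $u\ge6$, and~\eqref{eq:F} holds for all $u$. The factor in~\eqref{eq:final} is $2\cdot1.3744\cdot1.0001<2.75$.
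\end{proof}

\section{Extension to Continuous Rates}\label{sec:rate}
In the rate model of~\cite{SG18}, a released flow may be served at any nonnegative rate, as long as the rates at each port add up to at most one at all times. Sizes and release dates are now rational, and $\OPT$ refers to this model. No rounding is needed. We recover the loss from discretizing time by reserving a small rate for every flow.

\begin{theorem}\label{thm:rate}
In the rate model with release dates, a schedule with $\sum_kw_kf_k\le2\,\OPT$ can be computed in deterministic polynomial time.
\end{theorem}
\begin{proof}
Let $n$ be the number of flows, and now put $\eps=1/(4n)$. Choose polynomially many rationals $0=t_0<\dots<t_L=H$ that include all release dates, with $t_1\le\eps\min_ad_a$ and $t_l\le(1+\eps)t_{l-1}$ for $l\ge2$. Solve~\eqref{eq:lp} with~\eqref{eq:mean} replaced by
\[
\textstyle d_a/2+\sum_lt_{l-1}y_{al}\le\tilde f_k .
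\]
If flow $a$ is served at rate at most one and ends by $f_k$, its data is sent at average time at most $f_k-d_a/2$. So the value of this LP is at most $\OPT$. Note also that $\tilde f_k\ge r_k$.

Let $x_a(s)=y_{al}/(t_l-t_{l-1})$ for $s\in(t_{l-1},t_l]$, and $x_a(s)=0$ for $s>H$. This is a probability density, and its mean $M_a$ satisfies
\[
M_a\le(1+\eps)\sum_lt_{l-1}y_{al}+\frac{\eps d_a}2\le(1+\eps)\tilde f_k-\frac{d_a}2 .
\]
At each time $t>r_k$, offer flow $a$ the rate
\[
(1-\eps)\,d_a\int_0^t\frac{2s}{t^2}\,x_a(s)\,ds+\frac\eps n .
\]
We have $\sum_{a\ni v}d_ax_a(s)\le1$ and $\int_0^t2s/t^2\,ds=1$, so the rates at a port add up to at most one. Since $x_a$ vanishes before $r_k$, the fraction of $a$ offered by time $t>r_k$ is
\begin{equation}\label{eq:fluid}
(1-\eps)\int_0^\infty2\Bigl(1-\frac st\Bigr)^+x_a(s)\,ds+\frac{\eps(t-r_k)}{nd_a}.
\end{equation}
The integral is at least $2(1-M_a/t)$. Take $t=2\tilde f_k$ and write $q=d_a/\tilde f_k$. Then~\eqref{eq:fluid} is at least
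\begin{align*}
(1-\eps)\Bigl(1-\eps+\frac q2\Bigr)+\frac\eps{nq}
&\ge1-2\eps+\frac q4+\frac\eps{nq}\\
&\ge1-2\eps+\sqrt{\eps/n}=1 .
\end{align*}
Thus $f_k\le2\tilde f_k$ for every coflow.

To obtain a finite description, average the offered rates between consecutive points of the set $\{r_k,2\tilde f_k:1\le k\le K\}$. This preserves the capacities, the release dates, and the deadlines $2\tilde f_k$. The averages are rational and can be computed from~\eqref{eq:fluid} in polynomial time.
\end{proof}

\section{Concluding Remarks}
In the rate model, Theorem~\ref{thm:rate} matches the hardness bound of~\cite{SS13}. In the slotted model we have lowered the ratio to $2.85$ with release dates and to $2.75$ without them, but a gap to the lower bound of $2$ remains. We do not claim that the plans of Table~\ref{tab:plans} are the best possible. A ratio close to $2$ would probably require a rounding method that does not spend a slot on almost every block.

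\end{document}
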